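# Sixth powers and the solvability of locally isotropic $K_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Voronetsky's theorem that the $K_1$-functor of a locally isotropic reductive group is hypoabelian, and in many cases solvable. Over a semilocal ring, norms from tori act trivially on $K_1$. A root system identity shows that sixth powers are such norms, and groups of exponent six are solvable. This replaces the case analysis of Tits indices and removes the assumption that the base ring contains a field.

## 1. Introduction

Rings are commutative with 1. Let $G$ be a reductive group scheme over $K$ of *local isotropic rank at least 2*: for each maximal ideal $\mathfrak m$, every nontrivial semisimple normal subgroup of $G_{K_{\mathfrak m}}$ contains $\mathbb G_m^2$. For a $K$-algebra $R$, let $E(R)$ be the elementary subgroup [PS1, V1], and put $K_1^G(R)=G(R)/E(R)$.

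A group is *hypoabelian* if it has no nontrivial perfect subgroup. For a space $Z$, write $\delta(Z)\le d$ if $Z$ is a finite union of Noetherian subspaces of dimension at most $d$. The *Bass–Serre dimension* of $K$ is $\delta(K)=\delta(\operatorname{Max}K)$.

### Known results

For $\delta(K)<\infty$, solvability of $K_1$ is due to Bak [Ba] for $\mathrm{GL}_n$ and to Hazrat and Vavilov [HV] for Chevalley groups. The most general statement is the main theorem of Voronetsky's paper [V2]:

> Suppose that $\delta(K)<\infty$, and that $K$ contains a field if the Tits index $E_{8,2}^{78}$ occurs. Then $K_1^G(K)$ is hypoabelian, and $[E(K),E(K)]$ is the largest perfect subgroup of $G(K)$. Moreover, $K_1^G(K)$ is solvable if $G$ has an isotropic pinning of rank at least 2, or if $G$ is simple of classical type and avoids triality.

That proof works with group objects in ind-pro-categories and uses two filtrations. It realizes classical groups by odd form algebras, applies stability theorems for unitary $K_1$, and treats the exceptional Tits indices case by case. The index $E_{8,2}^{78}$ rests on [GS] and the solution of the Tits–Weiss conjecture. The later paper [V3] treats the semilocal case by the same method, and assumes that the ring contains a field for ${}^2E_{6,2}^{16''}$ as well.

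### The result

Consider the following condition on $G_R$.

$(*)$ There is a parabolic subgroup, possibly $G_R$ itself, whose Levi subgroup $L$ meets every $E_8$-factor of every geometric fibre in a subgroup of type $E_7$.

**Theorem A.** *Let $G$ be a reductive $K$-group of local isotropic rank at least 2.*

1. *If $\operatorname{Max}K$ is Noetherian, then $K_1^G(K)$ is hypoabelian, and $[E(K),E(K)]$ is the largest perfect subgroup of $G(K)$.*
2. *If $\delta(K)\le d<\infty$ and $G$ satisfies $(*)$, then the seventh derived subgroup of $K_1^G(K)$ is nilpotent of class at most $d$. In particular, $K_1^G(K)$ is solvable.*

If there are no $E_8$-factors, then $(*)$ holds with $L=G$. It also holds over local rings, and whenever $G$ has an isotropic pinning of rank at least 2 in the sense of [V2]. Indeed, the Tits indices of type $E_8$ and rank at least 2 have circled vertices $\{7,8\}$, $\{1,8\}$, $\{1,6,7,8\}$ or $\{1,\dots,8\}$ [PS2]. Each set contains 8, so the corresponding parabolic subgroup lies in one with Levi type $E_7$. This is our only use of Tits indices.

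Thus Theorem A contains the theorem of [V2]. Besides the proof, the following are new: no field is needed, triality is allowed, and solvability holds for locally isotropic groups of all types except $E_8$. This settles Problem 2 of [V2], and Problem 3 outside type $E_8$.

### What is quoted

We use no result of [V2] or [V3]. We use standard structure theory, the construction of $E$ recalled in §2, and two published theorems. Neither theorem concerns commutators in $K_1^G$. The first is an analogue of Horrocks' theorem.

**Theorem S** (Stavrova [Sta, Theorem 1.1]). *Let $R$ be local and let $G_R$ have isotropic rank at least 2. If $a\in G(R[t])$, $b\in G(R[t^{-1}])$ and $ab^{-1}\in E(R[t,t^{-1}])$, then $a\in E(R[t])\,G(R)$.*

**Theorem H** (M. Hall [Ha], Hall–Higman [HH]). *A group satisfying $x^6=1$ is solvable of derived length at most 5.*

For the bound, such a group is locally finite by [Ha]. A finite one has 2-length at most one by [HH]. Groups of exponent 2 are abelian, and groups of exponent 3 are metabelian.

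## 2. The elementary subgroup

A *chart* over $R$ is an isotropic pinning of $G_R$ of rank at least 2 in the sense of [V1]. It provides a split torus, its relative root subgroups $U_\alpha$, and isomorphisms of pointed schemes $x_\alpha:\mathbb A^{m_\alpha}\to U_\alpha$. By hypothesis, $\operatorname{Spec}K$ is covered by principal open sets carrying charts. Base changes and conjugates of charts are charts.

Let $X$ be a finite tuple of variables. Call $g\in G(R[X])$ *pointed* if $g(0)=1$. Since $G$ is affine and finitely presented, clearing denominators gives:

**(L)** If $g\in G(R_s[X])$ is pointed, then $g(s^NX)$ has a pointed lift to $G(R[X])$ for $N\gg0$. Two pointed lifts agree after a further substitution $X\mapsto s^MX$.

Here is the construction of $E$ in concrete terms [V1, Lemma 19 and Theorems 1–4].

**(E1)** $E$ is a normal subgroup functor of $G$, and $E(R)$ depends only on $G_R$.

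**(E2)** For any chart over $R_s$ and $N\gg0$, each $x_\alpha(s^NX)$ has a pointed lift in $E(R[X])$. For any finite cover of $\operatorname{Spec}R$ by charts and all $N\gg0$, the values of these lifts generate $E(R')$ for every $R$-algebra $R'$.

**(E3)** $E(R)$ is perfect if $G$ has no geometric factors of type $B_2$ or $G_2$.

By (E2), $E$ commutes with filtered colimits and finite products of rings, and it takes surjections to surjections. It is the image of the elementary subgroup of $G^{sc}$, the simply connected cover of the derived group. If there is a chart over $R$, then $E(R)$ is the usual group generated by the $U_\alpha(R)$.

The next lemma is the Quillen–Suslin patching argument.

**Lemma 1.**

(a) *If $g\in E(R_s[X])$ is pointed, then $g(s^NX)$ has a pointed lift in $E(R[X])$ for $N\gg0$.*

(b) *A pointed $g\in G(R[X])$ that is elementary over $R_{\mathfrak m}[X]$ for every maximal ideal $\mathfrak m$ is elementary.*

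(c) *If $U$ is the unipotent radical of a parabolic subgroup of $G_R$, then $U(R)\subseteq E(R)$.*

*Proof.* We first prove (a) when there is a chart over $R_s$. Write $g$ as a product of root elements and collect their constant terms. Then $g$ becomes a product of elements $e\,x_\alpha(f(X))\,e^{-1}$ with $e\in E(R_s)$ and $f(0)=0$. Apply (E2) to each conjugate chart.

Now let $g\in G(R[X])$ be pointed. The set
$$I=\{a\in R:\ g(Y+aX)\,g(Y)^{-1}\in E(R[X,Y])\}$$
is an ideal. Suppose that there is a chart over $R_u$ and that $g$ is elementary over $R_u[X]$. The case just proved, applied over $R[Y]$, and (L) show that $I$ contains a power of $u$.

In (b), such elements $u$ generate the unit ideal, so $1\in I$. In (a), we may assume by (L) that $g$ has a pointed lift to $G(R[X])$. The open sets $D(u)$ then cover $D(s)$, so $I$ contains a power of $s$. In both cases, finish by setting $Y=0$.

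For (c), choose a cocharacter $\nu$ defining the parabolic subgroup. For $u\in U(R)$, the element $\nu(X)u\nu(X)^{-1}$ extends to a pointed element of $U(R[X])$. Over $R_{\mathfrak m}$, the group $U$ lies in the unipotent radical of a minimal parabolic subgroup, which is a product of root subgroups of a chart. Apply (b) and set $X=1$. ∎

Applying (b) to $a(t)a(0)^{-1}$ shows that Theorem S holds for every $K$-algebra $R$.

## 3. Norms act trivially

In this section $G$ is semisimple and simply connected. The first lemma says that a $K_1$-class on $\mathbb P^1$ without poles is constant.

**Lemma 2.** *Let $p\in R[t]$ be monic. Let $B_1$ be the $p$-adic completion of $R[t]$, and put*
$$B_1'=B_1[1/p],\qquad B_2=R[[t^{-1}]],\qquad B_2'=R((t^{-1})).$$
*If $c\in G(R[t]_p)$ lies in $E(B_i')\,G(B_i)$ for $i=1,2$, then $c\in E(R[t]_p)\,G(R)$.*

*Proof.* Let $(A,q)$ be $(R[t],p)$ or $(R[t^{-1}],t^{-1})$, and let $\hat A$ be the $q$-adic completion. Then $A_q$ is dense in $\hat A_q$, and $A_q\cap\hat A=A$. By (E2), $E(A_q)$ is dense in $E(\hat A_q)$. Since $G(\hat A)$ is open in $G(\hat A_q)$, we get
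$$G(A_q)\cap E(\hat A_q)\,G(\hat A)=E(A_q)\,G(A).$$

The first choice of $(A,q)$ gives $c=ea$ with $e\in E(R[t]_p)$ and $a\in G(R[t])$. Then $a\in E(B_2')G(B_2)$, so the second choice gives $a\in E(R[t,t^{-1}])\,G(R[t^{-1}])$. Apply Theorem S. ∎

A *norm* in $G^{ad}(R)$ is an element $N_{F/R}(\lambda(a))\in T(R)$. Here $T\subseteq G^{ad}_R$ is a torus, $F$ is a finite étale $R$-algebra, $\lambda:\mathbb G_{m,F}\to T_F$ is a cocharacter, and $a\in F^\times$. We join a norm to 1 by a rational curve, as in the theory of $R$-equivalence on tori [CS].

**Proposition 3.** *If $R$ is semilocal and $h$ is a norm, then ${}^hg\equiv g\pmod{E(R)}$ for all $g\in G(R)$.*

*Proof.* We may assume that $\operatorname{Spec}R$ is connected. Write $h=N_{F/R}(\lambda(a))$.

**Step 1: reduction to $F=R[t]/(p)$ and $a=1-\theta^{-1}$, where $\theta$ is the class of $t$.**

It suffices to find a monic $f\in F[t]$ such that
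$$f(0)\in F^\times,\qquad f(1)=af(0),\qquad p=N_{F/R}(f)\text{ is separable}.$$
Indeed, $F'=F[t]/(f)$ then equals $R[t]/(p)$, as one sees by splitting $F$ and using the Chinese remainder theorem. Also $N_{F'/F}(1-\theta^{-1})=f(1)/f(0)=a$. So we may replace $F$ by $F'$.

It is enough to find $f$ over each residue field $k$ of $R$, with a common degree $n\ge2$. We can then lift it and correct the coefficient of $t$ to restore $f(1)=af(0)$. Under the substitution $\eta=1-\theta^{-1}$, this equation says that the $\eta$'s attached to the roots of $f$ have product $a$.

- Let $k$ be infinite. The equation defines an affine space, and the other conditions define an open subset. This subset is nonempty over $\bar k$: write each coordinate of $a$ as a product of $n$ elements $\eta\ne0,1$, with all the chosen elements distinct. Hence it has a $k$-point.
- Let $k$ be finite. For each factor $\mathbb F_Q$ of $F\otimes k$ in turn, choose $\eta\in\mathbb F_{Q^n}$ whose norm is the corresponding coordinate of $a$. Require that $\eta$ generate $\mathbb F_{Q^n}$ over $k$ and not be $k$-conjugate to an earlier choice. There are at least $Q^{n-1}$ elements of the given norm and only $O(Q^{n/2})$ are excluded, so this is possible for all large $n$. Take the minimal polynomial of $(1-\eta)^{-1}$ over $\mathbb F_Q$.

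**Step 2: the curve.** Put
$$h(t)=N_{F/R}\bigl(\lambda(1-t/\theta)\bigr)\in T(R[t]_p),\qquad c={}^{h(t)}g.$$
The values $p(0)$ and $p(1)$ are units, $c(0)=g$ and $c(1)={}^hg$. So it suffices to check the hypothesis of Lemma 2. We claim that for $i=1,2$,
$$h(t)=\nu(\pi)\,h',$$
where $\nu$ is a cocharacter of $T_{B_i}$, $\pi$ is a unit of $B_i'$, and $h'\in T(B_i)$.

For $i=2$, write $1-t/\theta=t\,(t^{-1}-\theta^{-1})$, and take $\nu=N_{F/R}(\lambda)$ and $\pi=t$.

For $i=1$, the identification $F=B_1/p$ lifts to a homomorphism $F\to B_1$, because $F$ is étale. This splits $F\otimes_RB_1$ as $B_1\times C$. Modulo $p$, the element $t-\theta$ generates the kernel of the multiplication $F\otimes_RF\to F$. Therefore the $C$-component of $1-t/\theta$ is a unit. Take $\nu=\lambda$, and let $\pi$ be the $B_1$-component. This proves the claim.

Each $B_i$ is semilocal. The Gauss decomposition [SGA3, XXVI, 5.2] for the opposite parabolic subgroups defined by $\pm\nu$ gives
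$${}^{h'}g=u_1u_2u_3\,l\quad\text{in }G(B_i).$$
Here the $u_j$ lie in the two unipotent radicals, and $l$ is fixed by $\nu$. By Lemma 1(c),
$$c={}^{\nu(\pi)}(u_1u_2u_3)\cdot l\in E(B_i')\,G(B_i).\qquad∎$$

## 4. Sixth powers are norms

In Lemmas 4 and 5, $R$ is connected and semilocal, $G$ is semisimple and simply connected, and $L\subseteq G_R$ is as in $(*)$.

**Lemma 4.** *Let $T$ be a maximal torus of $L$, and let $h\in T(R)$. Then the image of $h^6$ in $G^{ad}(R)$ is a norm.*

*Proof.* Let $\bar T$ be the image of $T$ in $G^{ad}$. The scheme of roots is finite étale, so $T$ splits over a connected finite Galois cover $\tilde R$, with group $\Theta$. The characters of $T$ are the weights of the absolute root system of $G$, and the cocharacters of $\bar T$ are its coweights.

We construct a finite set $\Omega$ of pairs $(\chi,\lambda)$, each consisting of a nonzero weight and a coweight. It will be stable under $\Theta$ and under $-1$, and will satisfy
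$$\sum_{(\chi,\lambda)\in\Omega}\langle\chi,x\rangle\,\lambda=12x\qquad\text{for all coweights }x.\tag{1}$$

We treat each irreducible component separately. Let $r$ be its rank, and identify its ambient space with the dual by an invariant scalar product. Take the $n$ pairs $(\chi,m\chi)$ given by the table, where $A_1$ is read as $B_1$.

| Type | Weights $\chi$ | $n$ | $(\chi,\chi)$ | $m$ |
|---|---|---|---|---|
| $A_r$, $r\ge2$ | $\pm$ weights of the standard module | $2r+2$ | $r/(r+1)$ | 6 |
| $B_{r\ge1}$, $C_{r\ge3}$, $D_{r\ge5}$ | $\pm e_i$ | $2r$ | $1$ | 6 |
| $D_4$ | minuscule weights | 24 | $1$ | 2 |
| $G_2$ | long roots | 6 | $2$ | 2 |
| $F_4$ | long roots | 24 | $2$ | 1 |
| $E_6$ | minuscule weights | 54 | $4/3$ | 1 |
| $E_7$ | minuscule weights | 56 | $3/2$ | 1 |

In each row, $\chi$ is also a coweight, and the set is stable under all automorphisms of the component. The left side of (1) commutes with the Weyl group, so it is a scalar operator. Taking traces, as for the Dynkin index, shows that the scalar is $nm(\chi,\chi)/r=12$.

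For a component of type $E_8$, let $\pm\rho$ be the roots orthogonal to the $E_7$ given by $L$. Take the pairs

- $(\alpha,\alpha)$ for the 126 roots orthogonal to $\rho$;
- $(\alpha,-\alpha)$ for the 112 roots having scalar product $\pm1$ with $\rho$;
- $(\alpha,17\alpha)$ for $\alpha=\pm\rho$.

The operator in (1) commutes with $W(E_7)$. On $\rho^\perp$ it is the scalar $(126\cdot2-112\cdot\frac32)/7=12$. On $\rho$ it is the scalar $-112\cdot\frac12+2\cdot2\cdot17=12$. Since $\Theta$ preserves the roots of $L$, the union $\Omega$ over all components is $\Theta$-stable.

Let $F=\operatorname{Map}(\Omega,\tilde R)^\Theta$ be the finite étale algebra of the $\Theta$-set $\Omega$. Write $\omega=(\chi_\omega,\lambda_\omega)$. The $\lambda_\omega$ define a cocharacter $\lambda$ of $\bar T_F$. Negation acts freely on $\Omega$, so it induces an involution $\sigma$ of $F$ with $F/F^\sigma$ quadratic étale.

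The unit $z=(\chi_\omega(h))_\omega\in F$ satisfies $z\,\sigma(z)=1$. As $F^\sigma$ is semilocal, Hilbert's Theorem 90 gives $z=a/\sigma(a)$ with $a\in F^\times$. By (1),
$$N_{F/R}(\lambda(a))=\prod_{\omega\in\Omega/\pm}\lambda_\omega(a_\omega/a_{-\omega})=\prod_{\omega\in\Omega/\pm}\lambda_\omega(\chi_\omega(h))=\bar h^{\,6}.\qquad∎$$

We next need the known fact that a semisimple group over $\mathbb F_q$ has a rational regular semisimple element (see [Le]). Here is a short proof.

Let $S$ be a rational maximal torus with Weyl group $W$. The Frobenius $\varphi$ acts on its cocharacter space $V$ as $q\tau$, with $\tau$ of finite order. The group $S_w=\{x:w\varphi(x)=x\}$ is conjugate to the group of rational points of a maximal torus, and has order $\det(q-(w\tau)^{-1})$. The sign character occurs in $\bigwedge V$ only in top degree, so
$$\textstyle\sum_w\operatorname{sgn}(w)\,|S_w|=\pm|W|\neq0.$$
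An element $x$ fixed by a reflection $s$ contributes zero to this sum, by pairing $w$ with $sw$. So some $S_w$ contains an element fixed by no reflection, and this element is regular.

**Lemma 5.** *Every coset $gE(R)$ meets $T(R)$ for some maximal torus $T$ of $L$.*

*Proof.* The regular semisimple locus $L^{rs}$ is open in $L$, and each of its sections lies in a maximal torus [SGA3, XIII, 3.1–3.2]. Let $U^\pm$ be the unipotent radicals of opposite parabolic subgroups with Levi subgroup $L$. Then $\mathcal V=U^-L^{rs}U^+$ is open in $G_R$.

For each residue field $k$ of $R$, there is $e_k\in E(k)$ with $ge_k\in\mathcal V(k)$. If $k$ is infinite, this holds because $E(k)$ is Zariski dense: the root subgroups are affine spaces and generate $G_k$. If $k$ is finite, then $E(k)=G(k)$ by [St, 12.4], and $L^{rs}(k)\neq\emptyset$ by the fact above.

Lift $(e_k)_k$ to $e\in E(R)$. Since $\mathcal V$ is open, $ge\in\mathcal V(R)$. By Lemma 1(c), its $L^{rs}$-component lies in $gE(R)$. ∎

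**Theorem 6.** *Let $R$ be semilocal and let $G_R$ satisfy $(*)$. If $G$ is semisimple and simply connected, then all sixth powers in $K_1^G(R)$ are central. For any reductive $G$, the group $K_1^G(R)$ has derived length at most 7.*

*Proof.* We may assume that $\operatorname{Spec}R$ is connected. The first statement follows from Lemma 5, Lemma 4 and Proposition 3. By Theorem H, the derived length is at most 6 in this case.

In general, the commutator morphism $G\times G\to G$ factors through $G^{sc}$. So the derived subgroup of $K_1^G(R)$ lies in the image of $K_1^{G^{sc}}(R)$. ∎

*Remark.* In the first two rows of the table we may take $m=1$, and then $\bar h$ itself is a norm. For these types $K_1^{G^{sc}}(R)$ is abelian, and Theorem H is not needed.

## 5. From semilocal rings to general rings

We follow Bak's induction [Ba]. As in [BBR] we avoid completion, and as in [Sp] we use a generic element.

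**Lemma 7.** *Let $sR+s'R=R$ and $g,h\in G(R)$. If $g$ is elementary over $R_s$ and $h$ is elementary over $R_{s'}$, then $[g,h]\in E(R)$.*

*Proof.* All the data, including a cover by charts, descend to a finitely generated subring. So assume that $R$ is Noetherian, and choose $k$ such that $s^kR\to R_s$ is injective.

Embed $G_R$ in $\mathbb A^m_R$ as a closed subscheme, with the identity at the origin. Let $\gamma\in G(R[G])$ be the tautological point. By normality, $[g,\gamma]$ is elementary over $R_s[G]$. Lift it along the surjection $R_s[X]\to R_s[G]$ to $e\in E(R_s[X])$. Then $e(z)=[g,z]$ for $z\in G(R_s)$, and in particular $e$ is pointed. By Lemma 1(a), some $e(s^NX)$ has a pointed lift $f\in E(R[X])$.

Since $s'$ is invertible modulo $s^{N+k}$, the element $h$ is elementary modulo $s^{N+k}$. Multiplying $h$ by an element of $E(R)$, we may assume that $h\equiv1\pmod{s^{N+k}}$. Its coordinate vector is then $s^Nx$ with $x\in(s^kR)^m$.

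Both $[g,h]$ and $f(x)$ have coordinates in $s^kR$, and they agree over $R_s$. Hence $[g,h]=f(x)\in E(R)$. ∎

Put $\Gamma=K_1^G(K)$. For a closed set $Z\subseteq\operatorname{Max}K$, let $\Gamma(Z)$ be the subgroup of classes that die over $K_s$ for some $s$ with no zero on $Z$. Thus $\Gamma(\emptyset)=\Gamma$ and $\Gamma(\operatorname{Max}K)=1$. We claim:
$$\text{if }g\in\Gamma\text{ dies over }K_s\text{ and }h\in\Gamma(Z\cap V(s)),\text{ then }[g,h]\in\Gamma(Z).\tag{2}$$

Indeed, $h$ dies over some $K_{s'}$, where $s$ and $s'$ have no common zero on $Z=V(\mathfrak a)$. So there is $u\in sK+s'K$ with $u\equiv1\pmod{\mathfrak a}$. Apply Lemma 7 to $K_u$.

**Proof that $\Gamma$ is hypoabelian.** Let $\Pi\subseteq\Gamma$ be perfect. By Theorem 6, it dies over every $K_{\mathfrak m}$. We show that $\Pi\subseteq\Gamma(Z)$ by Noetherian induction on $Z$.

Let $\mathfrak m\in Z$ and $g,h\in\Pi$. Then $g$ dies over some $K_s$ with $s\notin\mathfrak m$. By induction $h\in\Gamma(Z\cap V(s))$, so $[g,h]\in\Gamma(Z)$ by (2). Hence $\Pi=[\Pi,\Pi]\subseteq\Gamma(Z)$. Taking $Z=\operatorname{Max}K$ gives $\Pi=1$. ∎

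**Proof of Theorem A(2).** Let $\Delta_0$ be the seventh derived subgroup of $\Gamma$, and put $\Delta_j=[\Delta_0,\Delta_{j-1}]$. By Theorem 6, $\Delta_0$ dies over every semilocalization of $K$. So each $g\in\Delta_0$ dies over some $K_s$ with $s$ outside any prescribed finite set of maximal ideals.

We show that $\Delta_j\subseteq\Gamma(Z)$ whenever $\delta(Z)\le j$. For $j=0$, the set $Z$ is finite, and this was just observed.

For $j>0$, write $Z$ as a finite union of irreducible Noetherian subspaces of dimension at most $j$, and pick a point in each. Given $g\in\Delta_0$, choose $s$ vanishing at none of these points such that $g$ dies over $K_s$. Then $\delta(Z\cap V(s))\le j-1$. By induction and (2), $[g,\Delta_{j-1}]\subseteq\Gamma(Z)$.

Taking $Z=\operatorname{Max}K$ gives $\Delta_d=1$. ∎

## 6. The largest perfect subgroup

Since $\Gamma$ is hypoabelian, every perfect subgroup of $G(K)$ lies in $E(K)$, and hence in its derived subgroup $E(K)'$. The following proposition therefore completes the proof of Theorem A.

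**Proposition 8.** $E(K)'=E(K)''$.

*Proof.* We may assume that $G$ is semisimple and simply connected, so that it is the product of its isotypic factors [SGA3, XXIV, §5]. By (E3), we may assume that all geometric factors have type $B_2$ or $G_2$. A simple group of absolute rank 2 containing $\mathbb G_m^2$ is locally split. So $\operatorname{Spec}K$ has a finite cover by charts over which $G$ is a product of finite étale Weil restrictions of Chevalley groups.

Fix such a chart over $K_s$, and put $A=K_s[X]$. Let $B=A[Y^q:q\in\mathbb Q_{>0}]$, and let $\mathfrak n$ be the ideal generated by the $Y^q$. Every element of $\mathfrak n$ can be written in the form $ab$, and also in the form $ab^2$, with $a,b\in\mathfrak n$. The group $H=\ker(E(B)\to E(A))$ is generated by the $E(A)$-conjugates of the groups $U_\alpha(\mathfrak n)$. We claim that
$$[E(A),H]\subseteq H''.\tag{3}$$

Treating each factor over its own étale $A$-algebra, we may assume that $G$ is a Chevalley group. Let $\bar U_\alpha$ be the image of $U_\alpha(\mathfrak n)$ in $H/H''$. It suffices to show that the $\bar U_\alpha$ for short $\alpha$ coincide and contain the others. Indeed, each $U_\beta(A)$ centralizes some short root subgroup, so $E(A)$ then acts trivially on $H/H''$.

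*Type $G_2$.* The long root groups $U_\beta(\mathfrak n)$ generate a perfect group, so they die in $H/H''$. For short roots $\gamma,\gamma'$ at an angle of $60^\circ$, the Chevalley commutator formula then gives $x_\gamma(\pm ab)\,x_{\gamma'}(\pm ab^2)=1$ in $H/H''$. Hence $\bar U_\gamma=\bar U_{\gamma'}$.

*Type $B_2$.* Number the roots $0,\dots,7$ cyclically, with the even ones short. Then
$$[x_3(a),x_0(b)]=x_2(\pm ab)\,x_1(\pm ab^2).\tag{4}$$
By (4) and its Weyl conjugates, $H'$ contains elements $x_0(a)x_1(\cdot)$ and $x_2(\cdot)x_3(b)$ for all $a,b\in\mathfrak n$. The dots denote unspecified elements of $\mathfrak n$. The commutator of these two elements has the form $x_2(\pm ab)x_1(\cdot)$.

Hence $\bar U_2\subseteq\bar U_1$, and by symmetry $\bar U_0\subseteq\bar U_1$. Since $U_1$ commutes with $U_3$, the left side of (4) dies in $H/H''$. So $\bar U_1=\bar U_2$, and by symmetry all the $\bar U_i$ coincide. This proves (3).

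Now fix $e\in E(K)$. By (3), $[e,x_\alpha(YX)]$ is a product of commutators of elements of $H'$. Only finitely many elements of $H$ occur in this expression. After a substitution $Y\mapsto Y^k$, they all lie in $E(K_s[X][Y])$ and are pointed in $Y$.

Apply Lemma 1(a) and (L) over $K[X]$. After a substitution $Y\mapsto s^NY$, the identity lifts to $E(K[X,Y])$. Set $Y=1$. We find that, for $M\gg0$, the element $e$ commutes modulo $E(K)''$ with all values of a pointed elementary lift of $x_\alpha(s^MX)$.

By (E2), these values generate $E(K)$ as $\alpha$ and the chart vary. So $E(K)/E(K)''$ is abelian. ∎
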